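\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\B}{\mathsf{B}}
\newcommand{\pT}{\mathsf{T}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pU}{\mathsf{U}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ui}{\underline{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\res}{\mathsf{res}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\title[Simple modules of the blob algebra]{A short construction of bases and BGG
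resolutions\\ for simple modules of the blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Michailidis' theorems on path bases and BGG resolutions for the
simple modules of the graded blob algebra in characteristic zero. The resolutions come
from inclusions between sets of paths, and the bases from the degree of one determinant.
We use neither diagram calculus nor known decomposition numbers.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{blob algebra}, or \emph{Temperley--Lieb algebra of type B}, arose in the work of
Martin and Saleur on lattice models \cite{MS}. Its cell modules $\Delta(\la)$ and simple
modules $L(\la)$ are labelled by one-column bipartitions. Martin and Woodcock \cite{MW}
found the decomposition numbers and the homomorphisms between cell modules in
characteristic zero, and Cox, Graham and Martin \cite{CGM} treated positive characteristic.
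Plaza and Ryom-Hansen \cite{PRH} presented the algebra as a quotient of a
Khovanov--Lauda--Rouquier (KLR) algebra and gave it a graded cellular basis. Plaza
\cite{Pla} then computed the graded decomposition numbers.

In the graded setting $\Delta(\la)$ has a basis $\{\psi_\pT\}$ indexed by walks on a line
which end at $\la$. The line is cut into alcoves $\mathfrak a_m$, $m\in\ZZ$, where
$\mathfrak a_m$ is bounded by walls $H_{m-1/2}$ and $H_{m+1/2}$, and the walks start in
$\mathfrak a_0$. Michailidis \cite{Mic} determined which basis vectors survive in the
simple head. Path bases of a similar kind were found for two-column partitions in
\cite{BELS}.

\begin{thmA}
Over a field of characteristic zero, $L(\la)$ has as a basis the images of the $\psi_\pT$
for the following paths $\pT$ to $\la$.
\begin{enumerate}
\item If $\la\in\mathfrak a_m$ with $m\le0$: those which avoid $H_{1/2}$ and whose last
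wall, if any, is not $H_{m-1/2}$.
\item If $\la$ lies on $H_{m-1/2}$ with $m\le0$: those which avoid $H_{1/2}$.
\end{enumerate}
For $m>0$ the wall to be avoided is $H_{-1/2}$, and the forbidden last wall in
\textup{(1)} is $H_{m+1/2}$. In all cases the remaining $\psi_\pT$ form a basis of
$\rad\Delta(\la)$.
\end{thmA}

Resolutions of simple modules by standard modules go back to Bernstein, Gelfand and
Gelfand \cite{BGG}. For simple modules attached to the fundamental alcove, they were
constructed for quiver Hecke algebras by Bowman, Norton and Simental \cite{BNS}, and for
Hecke categories by Bowman, Hazi and Norton \cite{BHN}. The second theorem of \cite{Mic}
resolves every simple module of the blob algebra. We write $\ell(\la)$ for the number of
walls strictly between $\la$ and the starting point.

\begin{thmB}
Suppose that the field has characteristic zero and that $\la$ lies in an alcove. Put
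$C_0(\la)=\Delta(\la)$. For $j\ge1$ let $C_j(\la)$ be the direct sum of the
$\Delta(\nu)\langle j\rangle$ with $\nu$ linked to $\la$ and $\ell(\nu)=\ell(\la)+j$.
There is an exact sequence of graded modules
\[
\cdots\longrightarrow C_2(\la)\longrightarrow C_1(\la)\longrightarrow C_0(\la)
\longrightarrow L(\la)\longrightarrow0
\]
in which the components of the maps $C_{j+1}(\la)\to C_j(\la)$ are, up to sign, the
one-column homomorphisms. If $\la$ lies on a wall, then $L(\la)$ is the cokernel of a
single injective one-column homomorphism.
\end{thmB}

The only earlier proof of these theorems that we know is that of \cite{Mic}. It builds the
homomorphisms from a Garnir presentation, and computes their images and composites with KLR
diagrams. It then deduces simplicity from Plaza's decomposition numbers, and proves
exactness by induction on the rank. We replace these steps by two arguments.

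The first places all cell modules of a regular linkage class inside the one that belongs to
$\mathfrak a_0$. There $\Delta(\nu)$ is spanned by the paths which visit the two walls of
$\mathfrak a_0$ alternately $\ell(\nu)$ times, starting on the side of $\nu$. Sums and
intersections of cell modules become unions and intersections of sets of paths, and
exactness can be read off over any field. The second argument deforms the Gram matrix of
the paths avoiding one wall. Its determinant vanishes to order $\sum\deg\pT$, which is
exactly the number of those paths that Theorem~A discards. The only theorem about the blob
algebra that we assume is the cellular basis theorem, which is needed to define $\psi_\pT$.

Several ingredients are borrowed. Lemma~\ref{radical}(2) is \cite[Lemma~3.6]{Mic}, and the
involution in Lemma~\ref{degsum} comes from \cite[Section~4]{Mic}. For a single wall, the
method of factoring $\psi_\pT$ through an extremal path and then counting is that of
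\cite[Proposition~3.7]{Mic}; our point is to apply it to a whole sequence of walls.
Normalising homomorphisms by embedding all standard modules in one of them is the method of
\cite{BGG}. Seminormal forms for deformed KLR algebras, and the link between Gram
determinants and sums of degrees, are due to Hu and Mathas \cite{HM2}; see also \cite{EM}.
We verify directly the small case that we need.

Sections~1 and~2 set up the paths and the algebra. In Section~3 we construct the
homomorphisms and the embeddings. Theorem~A is proved in Section~4 and Theorem~B in
Section~5.

\section{Combinatorics of paths}

\subsection{Tableaux as paths}
Fix integers $d\ge1$, $e$, $\kappa_1$, $\kappa_2$ such that $\rho:=\kappa_2-\kappa_1$
satisfies $2\le\rho\le e-2$ (see Remark~\ref{adjacent}). Congruences are modulo $e$ unless
stated otherwise. We identify a bipartition $((1^{\la_1}),(1^{\la_2}))$ of $d$ with its
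\emph{height} $\la=\rho+\la_1-\la_2$. A standard tableau of shape $\la$ is then a
\emph{path} $\rho=\pT(0),\pT(1),\dots,\pT(d)=\la$, whose $k$th step is $+1$ or $-1$
according as $k$ lies in the first or the second column. Let $\Path(\la)$ be the set of
these paths.

The node in row $r$ of column $j$ has content $\kappa_j+1-r$. Let $c_k=c_k(\pT)$ be the
content of the node containing $k$. The \emph{residue sequence} $\res(\pT)$ is
$(c_1,\dots,c_d)$ modulo $e$. If the $k$th step is $\varepsilon$, then
\begin{equation}\label{content}
2c_k=\kappa_1+\kappa_2-k+1-\varepsilon\,\pT(k-1).
\end{equation}
We say that $\pT$ has a \emph{corner based at $p$} at time $r$ if
$\pT(r-1)=\pT(r+1)=p$. It is a \emph{peak} of height $p+1$ or a \emph{valley} of height
$p-1$. \emph{Flipping} the corner gives the path $s_r\pT$ and interchanges $c_r$ and
$c_{r+1}$. By \eqref{content},
\begin{equation}\label{difference}
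c_{r+1}-c_r=
\begin{cases}
p&\text{at a peak based at }p,\\
-p&\text{at a valley based at }p,\\
-1&\text{if there is no corner at time }r.
\end{cases}
\end{equation}

The \emph{initial path} $\pT^\la$ oscillates between $\rho$ and a fixed neighbour of $\rho$
for $2\min(\la_1,\la_2)$ steps, and then runs straight to $\la$. In \cite{Mic} the
neighbour is $\rho-1$; we allow either choice. Let $w_\pT\in\mathfrak S_d$ be the
permutation taking the tableau $\pT^\la$ to $\pT$. Its inversions correspond to the
$\frac12\sum_k|\pT(k)-\pT^\la(k)|$ square \emph{tiles} between the graphs of the two paths.
Its reduced expressions therefore correspond to the ways of passing from $\pT^\la$ to $\pT$
by flips which each add a tile. As $w_\pT$ respects the order within each column, it avoids
the pattern $321$, so these expressions differ only by commutations \cite{BJS}.

\begin{lem}\label{outward}
A flip which increases the distance of a vertex from $\rho$ adds a tile.
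\end{lem}

\begin{proof}
By symmetry, suppose that the vertex at time $r$ moves from $p-1$ to $p+1$, with $p>\rho$.
We need $\pT^\la(r)\le p-1$. If $\pT^\la(r)\le\rho+1$, this follows from parity. Otherwise
$\pT^\la$ only rises after time $r$, so no path to $\la$ is lower at that time.
\end{proof}

\subsection{Alcove geometry}
The \emph{walls} are the heights $H_{m-1/2}=me$, and the \emph{alcoves} are the open
intervals $\mathfrak a_m=(me,(m+1)e)$. Two integers are \emph{linked} if they lie in one
orbit of the group generated by the reflections in the walls. Each $p$ is linked to a
unique $\overline p\in[0,e]$. Applying this to every vertex of $\pT$ gives the
\emph{folded path} $\overline{\pT}$.

\begin{lem}[{cf.\ \cite[Lemma 4.7]{Pla}}]\label{fold}
We have $\res(\pS)=\res(\pT)$ if and only if $\overline{\pS}=\overline{\pT}$.
\end{lem}

\begin{proof}
Suppose that the folded paths agree up to time $k-1$, so that
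$\pS(k-1)\equiv\pm\pT(k-1)\pmod{2e}$. Let $\varepsilon,\varepsilon'$ be the next steps, and
compare the conditions $c_k(\pS)\equiv c_k(\pT)$ and
$\overline{\pS}(k)=\overline{\pT}(k)$ using \eqref{content}. If $\pT(k-1)$ is a wall, both
hold. If not, each is equivalent to $\varepsilon=\pm\varepsilon'$.
\end{proof}

So the paths with a given residue sequence are obtained by choosing, at each visit to a
wall before time $d$, whether to cross the wall or to turn back.

Call a step \emph{inward} if it moves towards $\rho$, and put
\[
\deg\pT=\#\{\text{inward steps starting on a wall}\}
-\#\{\text{inward steps ending on a wall}\}.
\]
Recall that $\ell(\nu)$ counts the walls strictly between $\rho$ and $\nu$. We write
$\nu\to\la$ if $\nu$ and $\la$ are linked and $\ell(\nu)=\ell(\la)+1$. This means that
$\la$ is the reflection of $\nu$ in the first of those $\ell(\nu)$ walls or, when $\nu$
lies in an alcove, in the first or the last.

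A path to $\nu$ must cross $\ell(\nu)$ walls. We call it \emph{direct} if it makes only
$\ell(\nu)$ visits to walls before time $d$. For example, $\pT^\nu$ is direct.

\begin{lem}\label{direct}
Let $\pU$ be a direct path to $\nu$.
\begin{enumerate}
\item Every other path with residue sequence $\res(\pU)$ ends at some $\la$ with
$\ell(\la)<\ell(\nu)$.
\item If $\nu\to\la$, then exactly one path to $\la$ has residue sequence $\res(\pU)$, and
its degree is $1$.
\end{enumerate}
\end{lem}

\begin{proof}
A path which turns back at $k$ of the $\ell(\nu)$ visits makes only $\ell(\nu)-k$
crossings. This proves (1), and shows that a path as in (2) turns back exactly once. Its
endpoint is the reflection of $\nu$ in the wall where it turns, so $\la$ determines the
path. Turning at the first wall, or at the last when $\nu$ lies in an alcove, produces each
$\la$ with $\nu\to\la$. In both cases one inward step starts on a wall and none ends on a
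wall.
\end{proof}

Call a path \emph{good} if it is listed in Theorem~A, and \emph{bad} otherwise. For
$\la>0$, let $\Path^+(\la)$ be the set of paths to $\la$ which avoid $0$. Then the good
paths are all those in $\Path^+(\la)$, except, when $\la\in\mathfrak a_m$, those whose last
wall is $(m+1)e$. (For $m=0$ both descriptions say that the path meets no wall.)

\begin{lem}\label{degsum}
For $\la>0$, the number of bad paths in $\Path^+(\la)$ is
$\sum_{\pT\in\Path^+(\la)}\deg\pT$.
\end{lem}

\begin{proof}
Cut $\pT\in\Path^+(\la)$ at its visits to walls, all of which lie above $\rho$. The initial
piece, and any piece joining two different walls, contribute $0$ to the degree. The piece
after the last visit contributes $1$ if $\pT$ is bad and $0$ if it is good. Every other
piece leaves a wall and returns to it, and contributes $1$ or $-1$ according as it lies
below or above that wall. Reflecting each returning piece in its wall is an involution of
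$\Path^+(\la)$, so these contributions cancel in the sum.
\end{proof}

\section{The blob algebra}

\subsection{Presentation and cellular basis}
Let $F$ be a field, for now of any characteristic.

\begin{defin}\label{blob}
The \emph{blob algebra} $\B=\B_d^\kappa$ is the $F$-algebra generated by
$y_1,\dots,y_d$, $\psi_1,\dots,\psi_{d-1}$ and orthogonal idempotents $\ee(\ui)$,
$\ui\in(\ZZ/e\ZZ)^d$, with sum $1$, subject to the following relations. The $y_k$ commute
with each other and with the $\ee(\ui)$. The element $\psi_r$ commutes with $y_k$ for
$k\ne r,r+1$ and with $\psi_k$ for $|k-r|>1$, and $\psi_r\ee(\ui)=\ee(s_r\ui)\psi_r$.
Moreover,
\begin{align}
(\psi_ry_{r+1}-y_r\psi_r)\ee(\ui)&=(y_{r+1}\psi_r-\psi_ry_r)\ee(\ui)
=\delta_{i_r,i_{r+1}}\ee(\ui),\label{slide}\\
\psi_r^2\ee(\ui)&=
\begin{cases}
0&\text{if }i_{r+1}=i_r,\\
\pm(y_{r+1}-y_r)\ee(\ui)&\text{if }i_{r+1}=i_r\pm1,\\
\ee(\ui)&\text{otherwise},
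\end{cases}\label{square}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})\ee(\ui)&=
\begin{cases}
\pm\ee(\ui)&\text{if }i_{r+2}=i_r\text{ and }i_{r+1}=i_r\pm1,\\
0&\text{otherwise}.
\end{cases}\label{braid}
\end{align}
Finally, $y_1=0$, and $\ee(\ui)=0$ if $i_1\not\equiv\kappa_1,\kappa_2$ or if $i_2=i_1+1$.
The grading gives $\ee(\ui)$ degree $0$ and $y_k$ degree $2$, and gives $\psi_r\ee(\ui)$
degree $-2$, $1$, $0$ in the three cases of \eqref{square}.
\end{defin}

Sign conventions vary; ours are those of \cite{HMP} with $\psi_r$ replaced by $-\psi_r$.
Fix a reduced expression for each $w\in\mathfrak S_d$, and let $\psi_w$ be the
corresponding product of the $\psi_r$. By the usual induction on the number of factors
$\psi_r$, the relations rewrite any word in the generators as a combination of the elements
\begin{equation}\label{span}
\psi_w\,y_1^{n_1}\cdots y_d^{n_d}\,\ee(\ui).
\end{equation}
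Let $*$ be the anti-involution fixing the generators. Write $\ee_\pT=\ee(\res(\pT))$ and
$\ee_\la=\ee_{\pT^\la}$.

\begin{thm}[\cite{PRH}; see also \cite{Bow,HMP,LRH}]\label{cellular}
The elements $\psi_{\pS\pT}=\psi_{w_\pS}\ee_\la\psi_{w_\pT}^*$, where $\la$ is a one-column
bipartition of $d$ and $\pS,\pT\in\Path(\la)$, form a graded cellular basis of $\B$.
\end{thm}

We recall what this gives, by the general theory \cite{GL,HM1}. The cell module
$\Delta(\la)$ has a generator $v_\la$ of degree $0$ and a basis
$\psi_\pT=\psi_{w_\pT}v_\la\in\ee_\pT\Delta(\la)$, $\pT\in\Path(\la)$. It carries a
symmetric bilinear form of degree $0$ with $\langle zv,v'\rangle=\langle v,z^*v'\rangle$
for $z\in\B$. Since $\ee_\la$ is idempotent, $\langle v_\la,v_\la\rangle=1$. Hence the
radical $\rad\Delta(\la)$ of the form is the unique maximal submodule, and the quotients
$L(\la)$ are all the simple modules.

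\begin{rmk}\label{integral}
The structure constants of this basis are integers independent of $F$. Indeed, by
\eqref{span} the ring with the above presentation is a finitely generated abelian group in
each degree. The $\psi_{\pS\pT}$ are a basis after tensoring with any field, so they are a
$\ZZ$-basis. We use this only to see that certain non-zero scalars are $\pm1$.
\end{rmk}

\begin{rmk}\label{adjacent}
The condition $\rho\not\equiv\pm1$ is explicit in \cite{HMP} and implicit in \cite{Mic}.
Without it, the relation $\ee(\ui)=0$ for $i_2=i_1+1$ kills the idempotent of a standard
tableau, and Theorem~\ref{cellular} and Theorem~A fail already for $d=2$.
\end{rmk}

\begin{rmk}\label{mirror}
Exchanging the columns and replacing $(\kappa_1,\kappa_2)$ by $(\kappa_2,\kappa_1+e)$
leaves $\B$ unchanged. It replaces each height $p$ by $e-p$ and exchanges the two choices
of initial paths. So when studying a single $\la$ we may assume that $\la>0$.
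\end{rmk}

\subsection{Properties of cell modules}

\begin{lem}[{\cite[Corollary 4.6]{Pla}}]\label{degree}
The vector $\psi_\pT$ has degree $\deg\pT$.
\end{lem}

\begin{proof}
This is clear for $\pT^\la$. Consider a flip based at $p$ which adds a tile. If $p=\rho$,
it changes neither degree. Otherwise it moves the vertex away from $\rho$, by
Lemma~\ref{outward}. It then changes the degree of the path by $-2$ if $p\equiv0$, by $1$
if $p\equiv\pm1$, and by $0$ otherwise. By \eqref{difference} this is the degree of the
corresponding $\psi_r\ee(\ui)$.
\end{proof}

\begin{lem}\label{radical}
Let $\la$ be a one-column bipartition of $d$.
\begin{enumerate}
\item If $\ell(\mu)\le\ell(\la)$, then $\ee_\mu\rad\Delta(\la)=0$.
\item If $\pU$ is a direct path to $\la$, then $\psi_\pU\notin\rad\Delta(\la)$.
\item Let $M$ be a $\B$-module with $\ee_\mu M=0$ whenever $\ell(\mu)<\ell(\la)$. For each
$v\in\ee_\la M$ there is a homomorphism $\Delta(\la)\to M$ with $v_\la\mapsto v$.
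\end{enumerate}
\end{lem}

\begin{proof}
All three parts rest on Lemma~\ref{direct}(1).

(1) The space $\ee_\mu\Delta(\la)$ is zero for $\mu\ne\la$, and is $Fv_\la$ for $\mu=\la$.

(2) Since $\ee_\mu L(\mu)\ne0$, part (1) shows that each composition factor $L(\mu)$ of
$\rad\Delta(\la)$ has $\ell(\mu)>\ell(\la)$. For such $\mu$ we have
$\ee_\pU\Delta(\mu)=0$. Hence $\ee_\pU\rad\Delta(\la)=0$.

(3) The $\psi_{\pS\pT}$ with $\res(\pT)=\res(\pT^\la)$ form a basis of $\B\ee_\la$. Those
with $\pT=\pT^\la$ send $v_\la$ to the basis of $\Delta(\la)$. Each of the others contains
a factor $\ee_\mu$ with $\ell(\mu)<\ell(\la)$, so it kills both $v_\la$ and $v$. Thus the
annihilator of $v_\la$ kills $v$.
\end{proof}

\section{Homomorphisms between cell modules}

\subsection{The one-column homomorphisms}

\begin{prop}\label{hom}
Let $\nu\to\la$, and let $\pS$ be the path to $\la$ with residue sequence $\res(\pT^\nu)$.
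There is a homomorphism
\[
\varphi_\nu^\la\colon\Delta(\nu)\longrightarrow\Delta(\la),\qquad
v_\nu\longmapsto\psi_\pS,
\]
of degree $1$. Its image lies in $\rad\Delta(\la)$ and contains $\ee_\pU\Delta(\la)$ for
every direct path $\pU$ to $\nu$.
\end{prop}

These are the \emph{one-column homomorphisms} of \cite[Definition~3.1]{Mic}.

\begin{proof}
By Lemma~\ref{direct}(2), $\ee_\pU\Delta(\la)$ is a line in degree $1$. The form has degree
$0$, and distinct spaces $\ee(\ui)\Delta(\la)$ are orthogonal, so this line lies in the
radical. Parts (1) and (3) of Lemma~\ref{radical}, with $M=\rad\Delta(\la)$, now give
$\varphi_\nu^\la$. Its kernel is a proper submodule, so it does not contain $\psi_\pU$, by
Lemma~\ref{radical}(2). Hence $\varphi_\nu^\la(\psi_\pU)$ spans the line
$\ee_\pU\Delta(\la)$.
\end{proof}

\subsection{Images of the homomorphisms}
Call a corner \emph{outer} if it is a peak of height at least $e$ or a valley of height at
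most $0$.

\begin{lem}\label{tighten}
Let $\pT\in\Path(\la)$ and let $X$ be a set of times. There is a path $\pT'\in\Path(\la)$
which agrees with $\pT$ on $X$, has no outer corner at a time outside $X$, and satisfies
$\psi_\pT\in\B\psi_{\pT'}$.
\end{lem}

\begin{proof}
If $\pT$ has an outer corner at a time $r\notin X$, then $s_r\pT$ has one tile fewer, by
Lemma~\ref{outward}. So $\psi_\pT=\psi_r\psi_{s_r\pT}$, and we use induction on the number
of tiles.
\end{proof}

Put $N(\la)=\sum_{\nu\to\la}\Image\varphi_\nu^\la$, a submodule of $\rad\Delta(\la)$.

\begin{prop}\label{bad}
If $\pT\in\Path(\la)$ is bad, then $\psi_\pT\in N(\la)$.
\end{prop}

\begin{proof}
We may assume that $\la>0$. Suppose first that $\pT(t)=0$ for some $t$, and apply
Lemma~\ref{tighten} with $X=\{t\}$. Having no other outer valley, $\pT'$ is positive at all
other times. Having no outer peak, it only rises once it has reached $e$. So before time
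$d$ it visits $0$ and then the $\ell(\la)$ walls between $\rho$ and $\la$, once each.

Otherwise $\la\in\mathfrak a_m$, and the last visit of $\pT$ to a wall is $\pT(t)=(m+1)e$.
Take $X=\{t,\dots,d\}$. Up to time $t$, the path $\pT'$ is positive and only rises once it
has reached $e$. So it visits the walls $e,2e,\dots,(m+1)e$, once each.

In both cases, reflect the part of $\pT'$ after time $t$ in the wall $\pT(t)$. This gives a
direct path with the same residue sequence, and its endpoint $\nu$ satisfies $\nu\to\la$.
By Proposition~\ref{hom}, $\Image\varphi_\nu^\la$ contains $\psi_{\pT'}$, and hence
$\psi_\pT$.
\end{proof}

\subsection{Embedding a linkage class in one cell module}\label{embedding}
Fix a bipartition $\pi\in\mathfrak a_0$, and let $\nu$ be an integer linked to $\pi$ with
$\ell(\nu)=n$. Let $h_1,\dots,h_n$ be the sequence which alternates between the walls $0$
and $e$, starting with $e$ if $\nu>e$ and with $0$ if $\nu<0$. Then
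$\nu=\sigma_1\cdots\sigma_n\pi$, where $\sigma_j$ is the reflection in $h_j$. Define
\begin{align*}
P(\nu)&=\{\pT\in\Path(\pi)\mid\pT(t_1)=h_1,\dots,\pT(t_n)=h_n
\text{ for some }t_1<\dots<t_n\},\\
M(\nu)&=\operatorname{span}_F\{\psi_\pT\mid\pT\in P(\nu)\}\subseteq\Delta(\pi).
\end{align*}
We set $\Delta(\nu)=0$ if no path ends at $\nu$.

\begin{lem}\label{count}
We have $\dim M(\nu)=\dim\Delta(\nu)$.
\end{lem}

\begin{proof}
We apply the reflection principle $n$ times. Let $Y_j$ be the set of paths which visit
$h_1,\dots,h_j$ in this order and end at $\sigma_{j+1}\cdots\sigma_n\pi$. A path in
$Y_{j-1}$ ends beyond $h_j$, so it too visits $h_1,\dots,h_j$ in order. Take the first time
at which it has done so, and reflect the rest of the path in $h_j$. This is a bijection
from $Y_{j-1}$ to $Y_j$, inverted by the same rule. Finally, $Y_0=\Path(\nu)$ and
$Y_n=P(\nu)$.
\end{proof}

\begin{thm}\label{embed}
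For each bipartition $\nu$ linked to $\pi$ there is an injective homomorphism
$\iota_\nu\colon\Delta(\nu)\to\Delta(\pi)$ with image $M(\nu)$, which sends $v_\nu$ to
$\psi_{\overline{\pT^\nu}}$. If $\nu\to\la$, then $\iota_\la\varphi_\nu^\la=\pm\iota_\nu$.
\end{thm}

\begin{proof}
We use induction on $n=\ell(\nu)$, taking $\iota_\pi$ to be the identity. Let $n\ge1$,
choose any $\la$ with $\nu\to\la$, and put $\theta=\iota_\la\varphi_\nu^\la$. An
alternating sequence of length $n$ contains both alternating sequences of length $n-1$, so
$P(\nu)\subseteq P(\la)$.

Let $\pT\in P(\nu)$, and apply Lemma~\ref{tighten} with $X=\{t_1,\dots,t_n\}$. The path
$\pT'$ has no peak above $e$ and no valley below $0$, so it stays in $[0,e]$. Each of its
visits to a wall is therefore an outer corner, so these visits occur exactly at the times
$t_1,\dots,t_n$. Crossing at each visit instead of turning back gives a direct path $\pU$
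to $\nu$ with the same residue sequence. Since $\pT'\in P(\la)$, Proposition~\ref{hom}
gives
\[
\psi_{\pT'}\in\ee_\pU M(\la)=\iota_\la\bigl(\ee_\pU\Delta(\la)\bigr)\subseteq\Image\theta .
\]
Hence $\psi_\pT\in\Image\theta$, and so $M(\nu)\subseteq\Image\theta$. By
Lemma~\ref{count}, $\theta$ is injective with image $M(\nu)$.

It follows that $\ee_\nu M(\nu)$ is the line spanned by $\theta(v_\nu)$. As
$\overline{\pT^\nu}\in P(\nu)$, we get $\theta(v_\nu)=c\,\psi_{\overline{\pT^\nu}}$ with
$c\ne0$. Now $\theta(v_\nu)=\psi_{w_\pS}\psi_{\overline{\pT^\la}}$, with $\pS$ as in
Proposition~\ref{hom}. So by Remark~\ref{integral}, $c$ is the image of an integer
independent of $F$. This integer is non-zero in every field, and thus equals $\pm1$. Put
$\iota_\nu=c\,\theta$. Its value on $v_\nu$ shows that it does not depend on $\la$.
\end{proof}

\section{Bases of the simple modules}

In this section $F$ has characteristic zero and, as Remark~\ref{mirror} allows, $\la>0$.

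\subsection{A seminormal deformation}
Let $\pT\in\Path^+(\la)$. We need two facts about its contents.
\begin{enumerate}
\item[(C1)] We have $c_{r+1}\ne c_r$. Moreover $|c_{r+1}-c_r|\ge2$ if and only if $\pT$ has
a corner at time $r$ and $s_r\pT\in\Path^+(\la)$.
\item[(C2)] Two of $c_r,c_{r+1},c_{r+2}$ differ by $1$, and $c_r\ne c_{r+2}$.
\end{enumerate}
The first is immediate from \eqref{difference}. For the second, two of the three nodes are
adjacent in one column. If $c_r=c_{r+2}$, then \eqref{difference} forces the heights at
times $r-1,\dots,r+2$ to be $0,1,2,1$ or $1,2,1,0$, which is excluded.

Let $x$ be an indeterminate. For a non-zero integer $\alpha$ put
\[
a(\alpha)=\begin{cases}1/(\alpha x)&\text{if }\alpha\equiv0,\\
0&\text{otherwise},\end{cases}
\qquad
b(\alpha)=\begin{cases}1/(\alpha x)&\text{if }\alpha\equiv0,\\
(\alpha-1)x&\text{if }\alpha\equiv1,\\
1&\text{otherwise},\end{cases}
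\]
and
\begin{equation}\label{q}
q(\alpha)=b(\alpha)b(-\alpha)=
\begin{cases}-1/(\alpha x)^2&\text{if }\alpha\equiv0,\\
(\pm\alpha-1)x&\text{if }\alpha\equiv\pm1,\\
1&\text{otherwise}.\end{cases}
\end{equation}
Note that $q(\pm1)=0$. We use the hypothesis on the characteristic only to know that these
elements of $F(x)$ are defined, and that $b(\alpha)\ne0$ for $|\alpha|\ge2$.

Let $V$ be the $F(x)$-vector space with basis $f_\pT$, $\pT\in\Path^+(\la)$. Define
operators on $V$ by
\[
\ee(\ui)f_\pT=\delta_{\ui,\res(\pT)}f_\pT,\qquad
y_kf_\pT=c_kx\,f_\pT,\qquad
\psi_rf_\pT=a(\alpha)f_\pT+b(\alpha)f_{s_r\pT},
\]
where $\alpha=c_{r+1}-c_r$, and $f_{s_r\pT}$ is read as $0$ if $|\alpha|=1$. Let $A$ be the
$F[x]$-algebra that they generate.

\begin{lem}\label{deform}
These operators satisfy the relations of Definition~\ref{blob}, with two changes. The
middle case of \eqref{square} becomes $(\pm(y_{r+1}-y_r)-x)\ee(\ui)$, and the relation
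$y_1=0$ becomes $y_1\in xA$.
\end{lem}

\begin{proof}
The commutation relations are clear. We have $c_1\in\{\kappa_1,\kappa_2\}$ and
$c_2-c_1\in\{-1,\pm\rho\}$, so the required idempotents vanish. Also
$y_1\ee(\ui)=\kappa_jx\,\ee(\ui)$ when $i_1\equiv\kappa_j$, so $y_1\in xA$. Both brackets
in \eqref{slide} multiply $f_\pT$ by $\alpha x\,a(\alpha)$, as required. Since $a$ is an
odd function and $q(\pm1)=0$, we have $\psi_r^2f_\pT=(a(\alpha)^2+q(\alpha))f_\pT$. By
\eqref{q} this is the stated form of \eqref{square}.

For \eqref{braid} put $\beta=c_{r+2}-c_{r+1}$, and expand both triple products applied to
$f_\pT$. By (C2), at most one pair among $c_r,c_{r+1},c_{r+2}$ is congruent, so the terms
with two or three factors $a$ vanish. The terms with three flips vanish too, since one of
the flips interchanges contents which differ by $1$. The terms
\[
a(\alpha)b(\beta)b(\alpha+\beta)f_{s_rs_{r+1}\pT}
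\quad\text{and}\quad
a(\beta)b(\alpha)b(\alpha+\beta)f_{s_{r+1}s_r\pT}
\]
occur in both products. What remains is
\[
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})f_\pT
=a(\alpha+\beta)\bigl(q(\alpha)-q(\beta)\bigr)f_\pT .
\]
This is zero unless $\alpha+\beta\equiv0$. In that case $\alpha\equiv\pm1$ by (C2), so
$q(\alpha)-q(\beta)=\pm(\alpha+\beta)x$ and the right-hand side is $\pm f_\pT$.
\end{proof}

\subsection{The Gram determinant}
Put $f=f_{\pT^\la}$. Give $V$ the bilinear form for which the $f_\pT$ are orthogonal and
\[
(f_\pT,f_\pT)=\gamma_\pT:=\gamma\prod_{j<k,\ |c_k-c_j|\ge2}b(c_k-c_j),
\]
where $\gamma\in F(x)^\times$ is chosen so that $(f,f)=1$. If $\alpha=c_{r+1}-c_r$
satisfies $|\alpha|\ge2$, then
\begin{equation}\label{gamma}
b(\alpha)\,\gamma_{s_r\pT}=b(-\alpha)\,\gamma_\pT ,
\end{equation}
so all the generators of $A$ are self-adjoint. Let $G$ be the Gram matrix of the vectors
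$g_\pT=\psi_{w_\pT}f$, $\pT\in\Path^+(\la)$.

\begin{prop}\label{gram}
The entries of $G$ lie in $F[x]$, and setting $x=0$ turns $(g_\pS,g_\pT)$ into
$\langle\psi_\pS,\psi_\pT\rangle$. Moreover $\det G\in F^\times x^D$, where
$D=\sum_{\pT\in\Path^+(\la)}\deg\pT$.
\end{prop}

\begin{proof}
The rewriting \eqref{span} applies equally to $A$, and each $y_k$ multiplies $f$ by an
element of $F[x]$. So $\Lambda=Af$ is generated over $F[x]$ by the finitely many vectors
$\psi_wf$. By Lemma~\ref{direct}(1), $\ee_\la V$ is the line through $f$. Hence
$\ee_\la A\ee_\la$ acts on it through a subring of $F(x)$ which is finite over $F[x]$, and
therefore equals $F[x]$. Thus $\ee_\la\Lambda=F[x]f$. Writing $z^*$ for the adjoint of $z$,
we get
\begin{equation}\label{form}
(zf,z'f)=(f,\ee_\la z^*z'f)\in F[x]\qquad\text{for }z,z'\in A.
\end{equation}

By Lemma~\ref{deform}, $\Lambda/x\Lambda$ is a $\B$-module. By Lemma~\ref{direct}(1) it is
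killed by $\ee_\mu$ whenever $\ell(\mu)<\ell(\la)$. So Lemma~\ref{radical}(3) gives a
homomorphism $\Delta(\la)\to\Lambda/x\Lambda$ which sends $v_\la$ to the class of $f$. It
preserves the forms, by \eqref{form} and the identity
$\ee_\la z^*z'v_\la=\langle zv_\la,z'v_\la\rangle v_\la$ for $z,z'\in\B$. This proves the
first assertion.

A reduced expression for $w_\pT$ leads from $\pT^\la$ to $\pT$ through paths which lie
between these two, and so belong to $\Path^+(\la)$. Let $\alpha_1,\dots,\alpha_l$ be the
content differences at the successive flips. Then $g_\pT$ is
$b(\alpha_1)\cdots b(\alpha_l)f_\pT$ plus a combination of vectors $f_\pS$ where $\pS$ has
fewer tiles. By this triangularity and \eqref{gamma}, $\det G$ is the product over all
$\pT\in\Path^+(\la)$ of
\[
b(\alpha_1)^2\cdots b(\alpha_l)^2\,\gamma_\pT=q(\alpha_1)\cdots q(\alpha_l).
\]
By (C1) and \eqref{q}, each $q(\alpha_j)$ is a non-zero multiple of $x^{-2}$, $x$ or $1$,
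the exponent being the degree of the corresponding $\psi_r\ee(\ui)$. By
Lemma~\ref{degree}, the factor belonging to $\pT$ lies in $F^\times x^{\deg\pT}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If a square matrix over $F[x]$ has corank $k$ at $x=0$, then $x^k$ divides its determinant.
So Proposition~\ref{gram} and Lemma~\ref{degsum} give
\[
\dim L(\la)\ \ge\ \operatorname{rank}G|_{x=0}\ \ge\ |\Path^+(\la)|-D
\ =\ \#\{\text{good paths to }\la\}.
\]
On the other hand, by Proposition~\ref{bad}, the linearly independent vectors $\psi_\pT$
with $\pT$ bad lie in $N(\la)\subseteq\rad\Delta(\la)$. They must therefore form a basis of
the radical, and the theorem follows.
\end{proof}

The proof also shows that
\begin{equation}\label{radN}
\rad\Delta(\la)=N(\la).
\end{equation}

\section{BGG resolutions of the simple modules}

\subsection{The alcove and wall cases}

\begin{proof}[Proof of Theorem B]
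Let $\la$ lie in an alcove, and apply Section~\ref{embedding} with $\pi=\overline\la$. For
$j\ge1$, let $\nu_j$ and $\nu_j'$ be the two integers linked to $\la$ with
$\ell(\nu_j)=\ell(\nu'_j)=\ell(\la)+j$, and put $N_j=M(\nu_j)+M(\nu_j')$.

List the visits of a path to the walls $0$ and $e$, and merge consecutive repetitions. The
result is an alternating sequence. It contains both alternating sequences of length
$n\ge1$ exactly when its length is at least $n+1$. Therefore
\[
P(\nu_j)\cap P(\nu_j')=P(\nu_{j+1})\cup P(\nu_{j+1}'),
\qquad\text{that is,}\qquad
M(\nu_j)\cap M(\nu_j')=N_{j+1}.
\]
So we have short exact sequences
\[
0\longrightarrow N_{j+1}\xrightarrow{\ v\mapsto(v,-v)\ }M(\nu_j)\oplus M(\nu_j')
\xrightarrow{\ (v,v')\mapsto v+v'\ }N_j\longrightarrow0 .
\]
Splicing them with the inclusion $N_1\subseteq M(\la)$ gives an exact sequence
\[
\cdots\longrightarrow M(\nu_2)\oplus M(\nu_2')\longrightarrow M(\nu_1)\oplus M(\nu_1')
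\longrightarrow M(\la)\longrightarrow M(\la)/N_1\longrightarrow0 ,
\]
whose components between the modules $M(\nu)$ are inclusions, up to sign. By
Theorem~\ref{embed}, the maps $\iota_\nu$ identify each $M(\nu)$ with $\Delta(\nu)$, and
each inclusion with a one-column homomorphism, up to sign. These have degree $1$, which
accounts for the shifts. So over any field $C_\bullet(\la)$ resolves $\Delta(\la)/N(\la)$.
In characteristic zero this quotient is $L(\la)$, by \eqref{radN}.

Now let $\la$ lie on a wall, say $\la>0$. The only $\nu$ with $\nu\to\la$ is $-\la$, so
$\rad\Delta(\la)=\Image\varphi_{-\la}^\la$ by \eqref{radN}. By Theorem~A its dimension is
the number of paths to $\la$ which meet $0$. By the reflection principle this number is
$\dim\Delta(-\la)$. Hence the sequence
\[
0\longrightarrow\Delta(-\la)\langle1\rangle\longrightarrow\Delta(\la)\longrightarrow
L(\la)\longrightarrow0
\]
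is exact.
\end{proof}

\begin{eg}
Take $e=4$, $\kappa=(0,2)$, $d=7$ and $\la=((1^3),(1^4))$, of height $1$. Of the $35$ paths
to $\la$, there are $7$ which meet the wall $4$ and $21$ which meet the wall $0$. Only the
path $2,3,4,3,2,1,0,1$ meets both. The resolution is
\[
0\longrightarrow\Delta(9)\langle2\rangle\longrightarrow
\Delta(7)\langle1\rangle\oplus\Delta(-1)\langle1\rangle\longrightarrow\Delta(1)
\longrightarrow L(1)\longrightarrow0,
\]
and $\dim L(1)=35-7-21+1=8$ is the number of paths to $\la$ which meet no wall.
\end{eg}

\subsection{Restriction}
We finish with the branching rule which accompanies Theorem~B in \cite[Section~5]{Mic}. The
sum is written there over all removable nodes, but the proof given there also shows that
the terms excluded below do not occur.

\begin{cor}
Let $F$ have characteristic zero, let $d\ge2$, and let $\la$ lie in an alcove. The
restriction of $L(\la)$ to $\B_{d-1}^\kappa$ is the direct sum of the $L(\mu)$, where $\mu$
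is obtained by removing a node from $\la$, excluding any $\mu$ on a wall which does not
separate $\la$ from $\rho$.
\end{cor}

\begin{proof}
Since $\la$ is not on a wall, its removable nodes have different residues. So the
restriction splits into one summand for each $\mu$, with a basis indexed by the good paths
satisfying $\pT(d-1)=\mu$. For an excluded $\mu$ there are no such paths. For the other
$\mu$ they are the good paths to $\mu$, extended by a step which does not change the
degree. The summand thus has the same graded character as $L(\mu)$. By
Lemma~\ref{direct}(1) the matrix $(\dim\ee_\nu L(\mu))$ is unitriangular, so the characters
of the simple modules are linearly independent. Hence the summand is $L(\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Differential
operators on the base affine space and a study of $\mathfrak g$-modules}, in: Lie groups
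and their representations, Halsted, New York, 1975, 21--64.

\bibitem{BJS} S. Billey, W. Jockusch and R. Stanley, \emph{Some combinatorial properties of
Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem{BELS} M. de Boeck, A. Evseev, S. Lyle and L. Speyer, \emph{On bases of some simple
modules of symmetric groups and Hecke algebras}, arXiv:1606.06939.

\bibitem{Bow} C. Bowman, \emph{The many integral graded cellular bases of Hecke algebras of
complex reflection groups}, Amer. J. Math. \textbf{144} (2022), 437--504.

\bibitem{BHN} C. Bowman, A. Hazi and E. Norton, \emph{The modular Weyl--Kac character
formula}, arXiv:2004.13082.

\bibitem{BNS} C. Bowman, E. Norton and J. Simental, \emph{Characteristic-free bases and BGG
resolutions of unitary simple modules for quiver Hecke and Cherednik algebras},
arXiv:1803.08736.

\bibitem{CGM} A. Cox, J. Graham and P. Martin, \emph{The blob algebra in positive
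characteristic}, J. Algebra \textbf{266} (2003), 584--635.

\bibitem{EM} A. Evseev and A. Mathas, \emph{Content systems and deformations of cyclotomic
KLR algebras of type $A$ and $C$}, Ann. Represent. Theory \textbf{1} (2024).

\bibitem{GL} J. Graham and G. Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123}
(1996), 1--34.

\bibitem{HMP} A. Hazi, P. Martin and A. Parker, \emph{Indecomposable tilting modules for
the blob algebra}, J. Algebra \textbf{568} (2021), 273--313.

\bibitem{HM1} J. Hu and A. Mathas, \emph{Graded cellular bases for the cyclotomic
Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math. \textbf{225} (2010), 598--642.

\bibitem{HM2} J. Hu and A. Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke
algebras of type $A$}, arXiv:1304.0906.

\bibitem{LRH} D. Lobos and S. Ryom-Hansen, \emph{Graded cellular basis and Jucys--Murphy
elements for generalized blob algebras}, J. Pure Appl. Algebra \textbf{224} (2020), 106277.

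\bibitem{MS} P. Martin and H. Saleur, \emph{The blob algebra and the periodic
Temperley--Lieb algebra}, Lett. Math. Phys. \textbf{30} (1994), 189--206.

\bibitem{MW} P. Martin and D. Woodcock, \emph{On the structure of the blob algebra},
J. Algebra \textbf{225} (2000), 957--988.

\bibitem{Mic} D. Michailidis, \emph{Bases and BGG resolutions of simple modules of
Temperley--Lieb algebras of type B}, arXiv:1912.07399.

\bibitem{Pla} D. Plaza, \emph{Graded decomposition numbers for the blob algebra},
J. Algebra \textbf{394} (2013), 182--206.

\bibitem{PRH} D. Plaza and S. Ryom-Hansen, \emph{Graded cellular bases for Temperley--Lieb
algebras of type A and B}, J. Algebraic Combin. \textbf{40} (2014), 137--177.

\end{thebibliography}

\end{document}
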